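\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{problem}{Main Problem}
\newtheorem*{prob}{Reduced Problem}
\newtheorem*{stat}{Statement A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

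\begin{document}

\title[Subsonic flows past a profile with a vortex line]
{Subsonic flows past a profile with a vortex line:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Chen, Xin and Zang (arXiv:2008.06770) asserts that every
thin cusped profile in a half-plane admits a unique subsonic Euler flow which
has a vortex line at the trailing edge and tends to a prescribed horizontal
flow at infinity. We show that the existence assertion is false: an inclined
flat plate is a counterexample. The problem has one scalar condition too many,
because the profile determines the direction of the flow at infinity. With
this direction as an unknown, we prove existence, uniqueness and stability for
the same profiles, in the same weighted H\"older norms and for the same
exponents. The proof uses one Cauchy integral, the Schauder estimate for the
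Laplacian and the inverse function theorem.
\end{abstract}

\maketitle

\section{Introduction}

In Prandtl's description of flight \cite{Prandtl}, the streams passing above
and below a wing meet again along a vortex sheet that issues from the trailing
edge. For a steady plane compressible flow this sheet is a contact
discontinuity of the Euler system, and it must be found together with the flow.

The classical theory of subsonic flow past a profile, due to Bers \cite{Bers}
and to Finn and Gilbarg \cite{FG}, concerns potential flows and has no such
sheet. Subsonic contact discontinuities were studied by S.-X.~Chen
\cite{ChenS} in Mach configurations, and in nozzles in
\cite{Bae,BP,CHWX,CDY,WZ}. Chen, Xin and Zang \cite{CXZ} took up the problem
with a profile, in a half-plane whose boundary passes through the leading
edge. Recently Chen, You and Zang \cite{CYZ} treated a profile in a
semi-infinite nozzle.

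This paper gives a short proof of the main theorem of \cite{CXZ}, as far as
that theorem is true. We reproduce it as Statement~A in \S2.
\emph{It cannot be proved as it stands, because its existence assertion is
false.} We prove the following instead.
\begin{enumerate}
\item If the background flow may be rotated through a small unknown angle,
then all the conclusions hold for all the profiles considered in \cite{CXZ}.
\item The uniqueness assertion is true as stated. The existence assertion is
true exactly when the angle in (1) vanishes. It fails whenever an explicit
linear functional of the profile is nonzero.
\item If the background is kept horizontal, then the conclusions hold after
the profile is tilted by one uniquely determined small amount.
\end{enumerate}
All references to \cite{CXZ} are to its arXiv text; we have not compared the
journal version.

The obstruction appears already in the linearized problem. There a weighted
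mean of the upper and lower perturbations is a holomorphic function in a
quadrant. Its real part is the mean slope on the profile, and its imaginary
part vanishes on the rest of the boundary. If such a function is bounded at
the edges, its value at infinity is an average of the slope and cannot be
prescribed. This is the mechanism behind Theodorsen's ideal angle of attack
\cite{Theo}. Proposition~\ref{p:slope} shows that it persists in the nonlinear
problem, and Remark~\ref{r:gap} locates the step of \cite{CXZ} that it
contradicts.

Our existence proof is organized differently from the earlier ones. In
\cite{CXZ} a nonlinear problem is solved on each side of a trial vortex line,
using truncated domains, a series of barrier functions and the Schauder fixed
point theorem. The solution is then differentiated with respect to the line.
In \cite{CYZ}, where the background is variable, the estimates come from
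barriers on domains with a tube around the slit removed. We solve for both
sides at once and linearize only at the constant background. The sum and the
difference of the two unknowns then decouple, and one integral formula solves
both problems. The behavior at the two edges and at infinity follows from a
single scaling identity.

The ingredients are known. Lagrangian coordinates were used for contact
discontinuities in \cite{ChenS,Bae,CXZ}, and the flow slope and the pressure
serve as unknowns in \cite{CYZ}, among other places. The two quadrants are
stretched and folded together in \cite[\S5]{CXZ}. The splitting into sum and
difference is the camber--thickness splitting of thin airfoil theory. Division
by a square root is the Keldysh--Sedov device for mixed problems (see
\cite{Mus}), and the Cauchy area integral is the basic tool of \cite{Vekua}.
According to the introduction of \cite{CYZ}, J.~Chen has studied a whole-plane
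problem, with vortex lines at both edges, in which the asymptotic direction is
part of the solution. We know that work only through this description, and we
do not claim the idea of freeing the direction as new. We know of no earlier
record of the failure of Statement~A.

The problem and the results are stated in \S2. In \S3 we reduce the problem to
a perturbed Cauchy--Riemann system and disprove Statement~A. The linear system
is solved in \S4, and the nonlinear one in \S5. No result of \cite{CXZ} is
used.

\section{Statement of the problem and the main result}

Let $\gamma>1$. For a state $U=(\rho,u_1,u_2,p)$ with velocity
$\uu=(u_1,u_2)$, put
\[
A=\frac{p}{\rho^\gamma},\qquad
B=\frac{|\uu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
M^2=\frac{\rho|\uu|^2}{\gamma p}.
\]
The state is subsonic if $M<1$. The steady Euler equations are
\begin{equation}\label{euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad
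\dv(\rho\uu B)=0.
\end{equation}
Fix two subsonic states $U_0^\pm=(\rho_0^\pm,q_0^\pm,0,p_0)$ with
$\rho_0^\pm,q_0^\pm,p_0>0$ and Mach numbers $M_0^\pm$. Their rotations to the
direction of slope $\kappa$ are
\[
U_\kappa^\pm=\Big(\rho_0^\pm,\ \frac{q_0^\pm}{\sqrt{1+\kappa^2}},\
\frac{\kappa q_0^\pm}{\sqrt{1+\kappa^2}},\ p_0\Big).
\]

{\bf Norms.} Fix $\alpha\in(0,\frac12)$ and $\beta\in(0,1)$. For a domain or
interval $\DD$ and a finite set $\EE$, let
$\delta_x=\min\{\dist(x,\EE),1\}$ and $\Delta_x=1+|x|$. A double subscript
denotes the smaller of the two values. As in \cite{CXZ}, set
\begin{align*}
\|f\|^{(\sigma;\EE)}_{k,\alpha;(\tau);\DD}
={}&\sum_{j=0}^k\sup_{x\in\DD}
\delta_x^{\max\{j+\sigma,0\}}\Delta_x^{\tau+j}|\nabla^jf(x)|\\
&+\sup_{x\ne x'}\delta_{x,x'}^{\max\{k+\alpha+\sigma,0\}}
\Delta_{x,x'}^{\tau+k+\alpha}
\frac{|\nabla^kf(x)-\nabla^kf(x')|}{|x-x'|^\alpha}.
\end{align*}
On a bounded interval the index $\tau$ and the factors $\Delta$ are omitted.

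{\bf Profiles.} Let $Z$ be the Banach space of pairs $\xi=(\xi^+,\xi^-)$ such
that
\begin{gather*}
\|\xi\|_Z:=\sum_\pm\|\xi^\pm\|^{(-1-\alpha;\{0,1\})}_{3,\alpha;(0,1)}<\infty,\\
\xi^\pm(0)=0,\qquad \xi^+(1)=\xi^-(1),\qquad (\xi^+)'(1)=(\xi^-)'(1).
\end{gather*}
A \emph{profile} is a pair $\xi\in Z$ with $\xi^-\le\xi^+$. Its edges are
$O=(0,0)$ and $T=(1,\xi^\pm(1))$. The vortex line $\Gamma_T$ is the graph of a
function $g_T\in C^1([1,\infty))$ with $g_T(1)=\xi^\pm(1)$. Let $g^\pm$ equal
$\xi^\pm$ on $[0,1]$ and $g_T$ on $[1,\infty)$, let $\Gamma^\pm$ be its graph,
and put
\[
\Omega^\pm=\{x_1>0,\ \pm(x_2-g^\pm(x_1))>0\},\qquad
H^\pm=\{x_1=0,\ \pm x_2>0\}.
\]

\begin{problem}
Given a profile $\xi$, find $\kappa\in\R$, a vortex line $\Gamma_T$, and
subsonic $C^1$ solutions $U^\pm$ of \eqref{euler} in $\Omega^\pm$, continuous
up to the boundary away from $O$ and $T$, such that
\begin{enumerate}
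\item $\uu^\pm\cdot\nn=0$ on $\Gamma^\pm$, where $\nn$ is the normal, and
$p^+=p^-$ on $\Gamma_T$;
\item on $H^\pm$, the quantities $A$, $B$ and $\rho u_1$ have the same values
as for $U_\kappa^\pm$;
\item $U^\pm\to U_\kappa^\pm$ and $g_T'\to\kappa$ at infinity.
\end{enumerate}
\end{problem}

We define the \emph{size} of a solution by
\begin{equation}\label{size}
N=|\kappa|
+\sum_\pm\|U^\pm-U^\pm_\kappa\|^{(-\alpha;\{O,T\})}_{2,\alpha;(\beta);\Omega^\pm}
+\|g_T-\kappa t\|^{(-1-\alpha;\{1\})}_{3,\alpha;(\beta-1);(1,\infty)}.
\end{equation}
The problem of \cite{CXZ} is the Main Problem with the extra requirement
$\kappa=0$.\footnote{At the place of our condition (1), Definition~2.1 of
\cite{CXZ} cites the labels of two consequences of the contact conditions. The
text before that definition, and the Reduced Problem of \cite{CXZ}, use (1) as
written here.} In our notation, the main theorem of \cite{CXZ} asserts the
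following for every profile $\zeta$.

\begin{stat}
There are $\ve_0,C>0$ such that, for $0\le\ve\le\ve_0$, the Main Problem for
$\xi=\ve\zeta$ has a unique solution with $\kappa=0$ and $N\le C\ve$. It
satisfies $g_T'(1)=\ve(\zeta^\pm)'(1)$.
\end{stat}

To state what is true, put
\begin{gather}
b^\pm=\frac{\gamma p_0(M_0^\pm)^2}{\sqrt{1-(M_0^\pm)^2}},\qquad
\theta^\pm=\frac{b^\pm}{b^++b^-},\notag\\
\ell(\xi)=\frac2\pi\int_0^1
\frac{\theta^+(\xi^+)'(t)+\theta^-(\xi^-)'(t)}{\sqrt{1-t^2}}\,dt.\label{ell}
\end{gather}

\begin{main}
Let $\alpha\in(0,\frac12)$ and $\beta\in(0,1)$. There are $\eta,\eta_0,C>0$,
depending only on $\gamma,U_0^\pm,\alpha,\beta$, with the following property.
For every profile with $\|\xi\|_Z\le\eta_0$, the Main Problem has exactly one
solution of size $N\le\eta$. This solution satisfies
\begin{equation}\label{mainest}
g_T'(1)=(\xi^\pm)'(1),\qquad N\le C\|\xi\|_Z,\qquad
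|\kappa-\ell(\xi)|\le C\|\xi\|_Z^2.
\end{equation}
The solutions for two such profiles $\xi,\tilde\xi$ satisfy
\begin{equation}\label{stab}
|\kappa-\tilde\kappa|+
\|(g_T-\kappa t)-(\tilde g_T-\tilde\kappa t)\|^{(-1-\alpha;\{1\})}_{3,\alpha;(\beta-1);(1,\infty)}
\le C\|\xi-\tilde\xi\|_Z .
\end{equation}
\end{main}

We write $\kappa(\xi)$ for the slope of this solution.

\begin{theorem}[The horizontal background]\label{t:hor}
Let $\zeta$ be a profile.
\begin{enumerate}
\item The uniqueness assertion of Statement~A holds, with any constant $C$,
for small $\ve$. The existence assertion holds if and only if
$\kappa(\ve\zeta)=0$ for all small $\ve\ge0$. It is false if
$\ell(\zeta)\neq0$.
\item There is $a_0>0$ such that, for each small $\ve\ge0$, exactly one
$a\in(-a_0,a_0)$ gives the tilted profile $\xi^\pm(t)=\ve\zeta^\pm(t)+at$ a
solution with $\kappa=0$ and $N\le\eta$. One has
$a=-\ve\ell(\zeta)+O(\ve^2)$ and $N=O(\ve)$.
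\item Statement~A is true if $M_0^+=M_0^-$ and $\zeta^-=-\zeta^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
The flat plate $\zeta^\pm(t)=t$ has $\ell(\zeta)=1$. Its solution is explicit:
$\kappa=\ve$, $U^\pm=U^\pm_\ve$ and $g_T(t)=\ve t$. Statement~A also fails for
profiles with positive thickness and $\zeta^\pm(1)=(\zeta^\pm)'(1)=0$. For
example, $\zeta^+=t(1-t)^2$ and $\zeta^-=0$ give
$\ell(\zeta)=\theta^+(\frac52-\frac8\pi)\ne0$. Both examples apply to every
background and to all $\alpha,\beta$. We make no assertion about solutions
outside the class $N\le\eta$.
\end{remark}

\section{Reformulation of the Main Problem}

Below, $C$ denotes constants depending only on $\gamma,U_0^\pm,\alpha,\beta$,
and ``small'' refers to a threshold depending on the same data. Write
$z=z_1+iz_2$ and $\dbar=\frac12(\partial_1+i\partial_2)$, and set
\[
Q=\{z_1>0,\ z_2>0\},\qquad H=i(0,\infty),\qquad P=(0,1),\qquad L=(1,\infty).
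\]

{\bf A local form of the norms.} Let $(\DD,\EE)$ be $(Q,\{0,1\})$ or
$(\Omega^\pm,\{O,T\})$, and put
\[
d(x)=\dist(x,\EE),\qquad \mu=\min\{d^\alpha,d^{-\beta}\}.
\]
Let $|f|_x$ be the $C^{1,\alpha}$ norm of $y\mapsto f(x+d(x)y)$ on the part of
the disc $|y|<\frac14$ where this function is defined. Set
\[
\|f\|_Y=\sup_{x\in\DD}\frac{d(x)}{\mu(x)}|f|_x,\qquad
\|w\|_X=\sup_{x\in\DD}\Delta_x^\beta|w(x)|+\|\nabla w\|_Y .
\]
Then $\|w\|_X$ is equivalent to
$\|w\|^{(-\alpha;\EE)}_{2,\alpha;(\beta);\DD}$. Indeed,
$d\asymp\delta\Delta$ and $\mu\asymp\delta^\alpha\Delta^{-\beta}$, and these
weights vary by bounded factors on each disc. For two points that share no
disc, the H\"older quotient is controlled by the pointwise bounds.

From now on $X$ and $Y$ denote the corresponding spaces of complex-valued
functions on $Q$, regarded as real Banach spaces. Functions in $X$ are
$C^\alpha$ on $\overline Q$. Since $|w|_x\le C\|w\|_X$, the product rule gives
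$\|vw\|_X\le C\|v\|_X\|w\|_X$. Our unknown will lie in
\[
\XX=\{W=(W^+,W^-):\ W^\pm=\kappa+w^\pm,\ \kappa\in\R,\ w^\pm\in X\},
\]
with the norm $\|W\|=|\kappa|+\|w^+\|_X+\|w^-\|_X$. Thus $\kappa$ is the common
limit of $W^+$ and $W^-$ at infinity.

{\bf The unknowns.} We treat one side at a time and drop the superscript
$\pm$; the signs in the formulas refer to that side. Put
$\lambda=b/q_0=\rho_0q_0/\sqrt{1-M_0^2}$. Consider the states near $U_0$ that
have the same $A$ and $B$ as $U_0$. They are parametrized analytically by the
pressure $p$ and the slope $s=u_2/u_1$:
\[
\rho=(p/A)^{1/\gamma},\qquad
q^2=2B-\frac{2\gamma p}{(\gamma-1)\rho},\qquad
\uu=\frac{q\,(1,s)}{\sqrt{1+s^2}}.
\]
Define
\begin{equation}\label{WF}
W=s\mp i\,\frac{p-p_0}{b},\qquad
F=\frac{u_2}{q_0}\mp i\,\frac{\lambda}{\rho u_1}.
\end{equation}
The state $U_\kappa$ corresponds to $W=\kappa$, and $F$ is a real-analytic
function of $W$ near $0$. We have $d\rho/dp=\rho/(\gamma p)$ and
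$dq/dp=-1/(\rho q)$. Hence, at $(s,p)=(0,p_0)$,
\[
\partial_su_2=q_0,\qquad \partial_pu_2=\partial_s\frac1{\rho u_1}=0,\qquad
\partial_p\frac1{\rho u_1}=\frac{1-M_0^2}{\rho_0^2q_0^3}=\frac1{\lambda b}.
\]
So the differential of $F$ at $W=0$ is the identity. Put
\[
R(\kappa,w)=F(\kappa+w)-F(\kappa)-w.
\]
In the power series of $R$ in $\kappa,\re w,\im w$, every term has degree at
least two and contains a factor $\re w$ or $\im w$. Since $X$ is an algebra,
these series define a smooth map $R=(R^+,R^-)$ from a small ball about $0$ in
$\XX$ into $X\times X$, and
\begin{equation}\label{quad}
\|R(W)\|_{X\times X}\le C\|W\|^2.
\end{equation}

\begin{prob}
Given $\xi\in Z$, find a small $W\in\XX$ such that
\begin{align}
&2\dbar W^\pm=-\partial_1R^\pm &&\text{in }Q,\label{r1}\\
&\im(W^\pm+R^\pm)=0 &&\text{on }H,\label{r2}\\
&\re W^\pm=(\xi^\pm)' &&\text{on }P,\label{r3}\\
&\re(W^+-W^-)=0,\quad \im(\theta^+W^++\theta^-W^-)=0 &&\text{on }L.\label{r4}
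\end{align}
\end{prob}

\begin{lemma}\label{l:equiv}
For a given profile, the small solutions of the Main Problem and of the Reduced
Problem correspond one to one. Corresponding solutions have the same $\kappa$
and satisfy $C^{-1}N\le\|W\|\le CN$ and
\begin{equation}\label{gT}
g_T(t)-\kappa t=\xi^\pm(1)-\kappa+\int_1^t\re w^+(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Take a solution of small size. It is uniformly close to $U_0$, so $\rho u_1$
lies between two positive constants. By the mass equation there is a function
$\psi$ on $\overline\Omega$ with $\nabla\psi=(-\rho u_2,\rho u_1)$ and
$\psi(O)=0$. The slip condition gives $\psi=0$ on $\Gamma^\pm$. Hence
\[
z=x_1\pm i\psi(x)/\lambda
\]
maps $\overline\Omega$ onto $\overline Q$ in a bi-Lipschitz way. It sends the
entrance, the side of the profile and $\Gamma_T$ to $H$, $P$ and $L$. Its
inverse is $x=(z_1,\phi(z))$, where
\begin{equation}\label{phi}
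\nabla\phi=\Big(s,\ \pm\frac{\lambda}{\rho u_1}\Big),\qquad\phi(0)=0.
\end{equation}
In the new coordinates $\uu\cdot\nabla_x=u_1\partial_1$ and
$\partial_{x_2}=\pm\lambda^{-1}\rho u_1\partial_2$.

For $C^1$ flows, \eqref{euler} gives $\uu\cdot\nabla A=\uu\cdot\nabla B=0$. So
$A$ and $B$ keep their constant entrance values, and \eqref{WF} applies. The
equality of the mixed derivatives of $\phi$ and the second component of the
momentum equation read
\begin{equation}\label{two}
\partial_2s\mp\partial_1\frac{\lambda}{\rho u_1}=0,\qquad
\frac{\partial_1u_2}{q_0}\pm\frac{\partial_2p}{b}=0.
\end{equation}
These are the imaginary and real parts of $\partial_1F(W)+i\partial_2W=0$,
which is \eqref{r1}. The entrance condition on $\rho u_1$ is
$\im F(W)=\im F(\kappa)$, which is \eqref{r2}. The slip condition is
$s^\pm=(g^\pm)'$. It gives \eqref{r3}, \eqref{gT} and the first half of
\eqref{r4}. The second half of \eqref{r4} is $p^+=p^-$.

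Conversely, let $W$ be a small solution of the Reduced Problem, and let $U$ be
the corresponding state, which is subsonic. By the first equation in
\eqref{two}, we can define $\phi$ by \eqref{phi}. By \eqref{r3} and \eqref{r4},
we have $\phi^\pm=\xi^\pm$ on $[0,1]$ and $\phi^+=\phi^-$ on $L$. Call this
common trace $g_T$. As $\pm\partial_2\phi$ lies between positive constants,
$z\mapsto(z_1,\phi(z))$ is a bi-Lipschitz map of $\overline Q$ onto
$\overline\Omega$.

As a function of $x$, the quantity $\pm\lambda z_2$ has gradient
$(-\rho u_2,\rho u_1)$. This gives the mass equation, and the energy equation
follows because $B$ is constant. The vector
$\rho(\uu\cdot\nabla)\uu+\nabla p$ is orthogonal to $\uu$, since
$\rho q\,dq+dp=0$. Its second component vanishes by \eqref{two}. As $u_1>0$,
the whole vector vanishes. The boundary conditions translate as before, and the
two constructions are inverse to each other.

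It remains to compare the norms. The state $U$ and the variable $W$ are smooth
functions of each other, with $U_\kappa$ corresponding to $\kappa$. The
Jacobian of the change of coordinates and its inverse are smooth functions of
$U$. So their local norms $|\cdot|_x$ are bounded in whichever coordinates the
solution is given. The change is bi-Lipschitz and maps edges to edges, so it
alters $d$, $\mu$ and $\Delta$ by bounded factors. By the chain rule,
$\|w\|_X$ is therefore comparable to the norm of $U-U_\kappa$ in \eqref{size}.
The last term of \eqref{size} is at most $C\|W\|$ by \eqref{gT}, because
$\beta<1$ and $|\xi^\pm(1)|\le\sup|s|$.
\end{proof}

{\bf The slope at infinity.} Let $\omega(z)=\sqrt{z^2-1}$ be the branch in $Q$
with $\omega\sim z$ at infinity. Its boundary values are
\[
\omega(t)=i\sqrt{1-t^2}\ \text{ on }P,\qquad
\omega(t)=\sqrt{t^2-1}\ \text{ on }L,\qquad
\omega(it)=i\sqrt{1+t^2}\ \text{ on }H.
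\]

\begin{proposition}\label{p:slope}
Every small solution of the Reduced Problem satisfies
\[
|\kappa-\ell(\xi)|\le C\|W\|^2.
\]
In particular, Statement~A is false whenever $\ell(\zeta)\ne0$.
\end{proposition}

\begin{proof}
Let $S\in\kappa+X$ with $\kappa$ real. Apply Green's formula
$\oint G\,dz=2i\iint\dbar G$ to $G=S/\omega$ on $Q\cap\{|z|<r\}$, with small
discs about $0$ and $1$ removed. The small arcs contribute nothing in the
limit, because $G=O(d^{-1/2})$. The large arc contributes $i\pi\kappa/2$ as
$r\to\infty$. The area integral converges, since
$|\dbar S/\omega|\le C\|S-\kappa\|_X\,\mu/(d|\omega|)$ and $\mu/(d|\omega|)$ is
integrable on $Q$. Taking imaginary parts gives
\begin{equation}\label{green}
\frac{\pi\kappa}{2}=\int_0^1\frac{\re S(t)}{\sqrt{1-t^2}}\,dt
-\int_1^\infty\frac{\im S(t)}{\sqrt{t^2-1}}\,dt
+\int_0^\infty\frac{\im S(it)}{\sqrt{1+t^2}}\,dt
+2\re\iint_Q\frac{\dbar S}{\omega}.
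\end{equation}
Now take $S=\theta^+W^++\theta^-W^-$. The first integral equals
$\pi\ell(\xi)/2$ by \eqref{r3}, and the second vanishes by \eqref{r4}. The last
two are $O(\|W\|^2)$ by \eqref{r2}, \eqref{r1} and \eqref{quad}. This proves
the estimate.

If Statement~A holds for $\zeta$, then Lemma~\ref{l:equiv} gives solutions with
$\kappa=0$ and $\|W\|=O(\ve)$. Hence $\ve\ell(\zeta)=O(\ve^2)$ as $\ve\to0$,
and so $\ell(\zeta)=0$.
\end{proof}

\begin{remark}\label{r:gap}
In \cite[\S5]{CXZ} the linearized map $D_w\mathcal T(0,\mathbf0)$, from the
slope of the vortex line to the pressure jump $\delta p$, is claimed to be
onto. In the notation used there, $S=\delta\bar v_1^+-i\,\delta\bar v_2^+$ is
holomorphic and decays. It has $\re S=0$ on $P$ and $\im S=0$ on $H$, and
$\im S$ is a nonzero multiple of $\delta p$ on $L$. Thus \eqref{green} forces
\[
\int_1^\infty\frac{\delta p(t)}{\sqrt{t^2-1}}\,dt=0,
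\]
and the map is not onto. In the argument given there, the Dirichlet datum $G$
for $\delta\bar v_1^+$ on $H^+$ need not vanish at $O$, while the datum on the
profile is zero. The H\"older estimate claimed at $O$ then fails.
\end{remark}

\section{Solution to a linear boundary value problem in $Q$}

Let $\XX_0$ be the closed subspace of those $W\in\XX$ that satisfy \eqref{r4}
and
\[
\im W^\pm=0\ \text{ on }H,\qquad \re W^\pm=0\ \text{ on }P.
\]

\begin{proposition}\label{p:lin}
The operator $\dbar:\XX_0\to Y\times Y$ has a bounded inverse $K$.
\end{proposition}

The proof uses the Cauchy integral with respect to area,
\[
\CC k(z)=\frac1\pi\iint_\C\frac{k(y)}{z-y}\,dy,\qquad\text{where}\quad
I(k):=\iint_\C\frac{|k(y)|}{1+|y|}\,dy<\infty .
\]
Since $1/(\pi z)$ is a fundamental solution of $\dbar$, we have
$\dbar\,\CC k=k$ in the sense of distributions. Moreover, $\CC k$ is continuous
wherever $k$ is locally bounded.

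\begin{lemma}\label{l:pot}
Let $0<\nu<1$ and $I(k)\le1$.
\begin{enumerate}
\item[(a)] If $e\in\{0,1\}$ and $|k(y)|\le|y-e|^{-1-\nu}$ for
$|y-e|<\frac12$, then $|\CC k(z)|\le C_\nu|z-e|^{-\nu}$ for
$0<|z-e|<\frac14$.
\item[(b)] If $|k(y)|\le|y|^{-1-\nu}$ for $|y|>2$, then
$|\CC k(z)|\le C_\nu|z|^{-\nu}$ for $|z|>4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and rotation,
\[
\iint_\C\frac{dy}{|y-e|^{1+\nu}|z-y|}=c_\nu|z-e|^{-\nu},\qquad c_\nu<\infty.
\]
This handles the region where the pointwise bound is assumed, with $e=0$ in
case (b). The rest of the plane contributes $O(1)$ in (a), because
$|z-y|\ge c(1+|y|)$ there. It contributes $O(1/|z|)$ in (b), because
$|z-y|\ge|z|/2$ there.
\end{proof}

We also use the Schauder estimate for the Laplacian
\cite[Theorems 4.6 and 4.11]{GT}, in the following form. Let $\Pi$ be the plane
or a half-plane, with $0\in\Pi$, and let $\Pi_r=\Pi\cap\{|y|<r\}$. Suppose that
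$u$ is continuous on $\overline{\Pi_{1/2}}$ and vanishes on the part of
$\partial\Pi$ in this set, and that its distributional Laplacian is $C^\alpha$.
Then
\begin{equation}\label{schauder}
\|u\|_{C^{2,\alpha}(\Pi_{1/4})}\le
C\Big(\sup_{\Pi_{1/2}}|u|+\|\Delta u\|_{C^\alpha(\Pi_{1/2})}\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
{\bf Step 1. Decoupling and uniqueness.} Replace $W$ by
\[
D=W^+-W^-\in X,\qquad S=\theta^+W^++\theta^-W^-\in\R+X,
\]
so that $W^\pm=S\pm\theta^\mp D$. The conditions defining $\XX_0$ become
\[
\re D=0\text{ on }P\cup L,\quad \im D=0\text{ on }H;\qquad
\re S=0\text{ on }P,\quad \im S=0\text{ on }L\cup H.
\]
Let $(v,m)$ stand for either $(D,i)$ or $(S,\omega)$. In both cases we must
solve
\begin{equation}\label{model}
\dbar v=f\ \text{ in }Q,\qquad v/m\in\R\ \text{ on }P\cup L,\qquad
v/m\in i\R\ \text{ on }H
\end{equation}
for a given $f\in Y$.

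If $f=0$, reflection in the two axes extends $v/m$ holomorphically to
$\C\setminus\{0,\pm1\}$. Near each of the three points it grows at most like
the inverse square root of the distance, so the singularities are removable.
It tends to zero at infinity. Hence $v=0$.

{\bf Step 2. The solution and its pointwise bounds.} Let $\|f\|_Y\le1$. Put
$h=f/m$ in $Q$, and extend $h$ to the plane by
$h(\bar y)=h(-\bar y)=\overline{h(y)}$. We have $|h|\le\mu/(d|m|)$ in $Q$, so
$I(h)\le C$. Define
\begin{equation}\label{formula}
v=m\,\CC h .
\end{equation}
The symmetries of $h$ give $\CC h(\bar z)=\overline{\CC h(z)}$ and
$\CC h(-\bar z)=-\overline{\CC h(z)}$. So $v$ satisfies \eqref{model}, and it
is continuous on $\overline Q\setminus\{0,1\}$. We claim that
\begin{equation}\label{point}
|v(z)-v(e)|\le C|z-e|^\alpha\quad(e=0,1),\qquad
|v(z)-v_\infty|\le C(1+|z|)^{-\beta},
\end{equation}
where $v_\infty$ is real, $|v_\infty|\le C$, and $v_\infty=0$ if $m=i$. Clearly
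$|v|\le C$ where $d\ge\frac14$ and $|z|\le4$. Three regions remain.

\emph{Near an edge $e$ with $m(e)\ne0$.} Here $|h(y)|\le C|y-e|^{\alpha-1}$,
so $|\CC h(e)|\le C$. Also
\[
\CC h(z)-\CC h(e)=(z-e)\,\CC\Big[\frac{h}{y-e}\Big](z).
\]
Lemma~\ref{l:pot}(a) with $\nu=1-\alpha$ bounds the right-hand side by
$C|z-e|^\alpha$. Since $m$ is smooth up to $e$, the claim follows.

\emph{Near $e=1$ with $m=\omega$.} Here $|h(y)|\le C|y-1|^{\alpha-3/2}$. As
$\alpha<\frac12$, Lemma~\ref{l:pot}(a) applies with $\nu=\frac12-\alpha$. It
gives $|v(z)|\le C|z-1|^{1/2}|z-1|^{\alpha-1/2}$.

\emph{Near infinity.} For $m=i$, use Lemma~\ref{l:pot}(b) with $\nu=\beta$. For
$m=\omega$, we have $|h(y)|\le C|y|^{-2-\beta}$ and $\iint|h|\le C$. Moreover,
\[
z\,\CC h(z)=v_\infty+\CC[yh](z),\qquad v_\infty:=\frac1\pi\iint_\C h,
\]
and $v_\infty$ is real by the symmetry of $h$. Apply Lemma~\ref{l:pot}(b) to
$yh$ with $\nu=\beta$, and use $\omega/z=1+O(|z|^{-2})$. This completes the
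proof of \eqref{point}.

{\bf Step 3. Derivatives.} Fix $z\in Q$ and let
$V=Q\cap\{y:|y-z|<d(z)/2\}$. By \eqref{point}, the oscillation of $v$ on $V$ is
at most $C\mu(z)$. The disc defining $V$ contains no edge and meets at most one
axis. So it meets at most one of $H,P,L$.

Let $u$ be the component, $\re v$ or $\im v$, that vanishes on this piece of
the boundary. If there is no such piece, let $u=\re(v-v(z))$. In either case
$\sup_V|u|\le C\mu(z)$. Since $\Delta v=2(\partial_1-i\partial_2)f$, the
estimate \eqref{schauder}, rescaled by $d(z)$, gives
$d(z)|\nabla u|_z\le C\mu(z)$. The equation $\dbar v=f$ expresses the gradient
of the other component through $\nabla u$ and $f$. Hence
$\|\nabla v\|_Y\le C$. Together with \eqref{point}, this gives
$|v_\infty|+\|v-v_\infty\|_X\le C$.
\end{proof}

\section{Construction and properties of the slip line}

{\bf Removing the boundary data.} Choose a real $\chi_0\in C_c^\infty(\C)$ with
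$\chi_0=1$ on $[0,1]$, and put
\[
\hat t(z)=\frac{|z|}{|z|+|z-1|},\qquad
\chi_1(z)=\frac12\Big(1+\frac{1-z_1}{|1-z|}\Big).
\]
For $\xi\in Z$ let $k^*=(\xi^\pm)'(1)$, and define the real functions
\[
(\Lambda\xi)^\pm=\chi_0\big\{k^*+\chi_1\,[(\xi^\pm)'(\hat t\,)-k^*]\big\}.
\]
On $P$ we have $\hat t=z$ and $\chi_1=1$, so $(\Lambda\xi)^\pm=(\xi^\pm)'$. On
$L$ we have $\chi_1=0$, so $(\Lambda\xi)^+=(\Lambda\xi)^-$.

The map $\Lambda:Z\to X\times X$ is bounded. Indeed, on the support of $\chi_0$
we have $\min\{\hat t,1-\hat t\}\asymp d$, and for $1\le j\le3$
\[
|\nabla^j\hat t\,|\le Cd^{1-j},\qquad |\nabla^j\chi_1|\le C|z-1|^{-j}.
\]
The singularity of $\chi_1$ is offset by the square bracket, which is at most
$C\|\xi\|_Z|z-1|^\alpha$. The bound now follows from the chain rule.

Next let $\chi(z)=\chi_2(z_1/(1+z_2))$, where $\chi_2$ is smooth,
$\chi_2(0)=1$, and $\chi_2=0$ on $[1,\infty)$. Then $\chi=1$ on $H$ and
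$\chi=0$ on $L$. Also $|\nabla^j\chi|\le C(1+|z|)^{-j}$ for $j\le3$, so
multiplication by $\chi$ is bounded on $X$. Put
\[
J(W)=i\chi\im R(W)\in X\times X\subset\XX.
\]
The boundary conditions \eqref{r2}--\eqref{r4} say precisely that
\[
W+J(W)-\Lambda\xi\in\XX_0 .
\]

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{p:lin} and the preceding observation, the Reduced Problem
is equivalent to
\[
W+J-\Lambda\xi=K\big(-\tfrac12\partial_1R+\dbar J-\dbar\Lambda\xi\big).
\]
We write this as
\begin{equation}\label{final}
W+\GG(W)=(\mathrm{Id}-K\dbar)\Lambda\xi,\qquad
\GG(W):=(\mathrm{Id}-K\dbar)J(W)+\tfrac12K\partial_1R(W).
\end{equation}
The map $\GG$ is smooth from a ball about $0$ in $\XX$ into $\XX$, and
$\|\GG(W)\|\le C\|W\|^2$ by \eqref{quad}. By the inverse function theorem,
$\mathrm{Id}+\GG$ is a smooth diffeomorphism from a ball $\mathcal B$ about $0$
onto a neighborhood of $0$. So, for every small $\xi\in Z$, equation
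\eqref{final} has exactly one solution $W(\xi)\in\mathcal B$. It is smooth in
$\xi$ and satisfies
\begin{equation}\label{lip}
W(0)=0,\qquad \|W(\xi)-W(\tilde\xi)\|\le C\|\xi-\tilde\xi\|_Z .
\end{equation}

Choose $\eta$ so small that Lemma~\ref{l:equiv} sends every solution of size at
most $\eta$ into $\mathcal B$. This gives uniqueness. By the same lemma,
$W(\xi)$ yields a solution of the Main Problem with $N\le C\|\xi\|_Z$. This is
at most $\eta$ if $\eta_0$ is small.

The function $\re W^+$ is continuous at $1$, and it equals $(\xi^+)'$ on $P$
and $g_T'$ on $L$. Hence $g_T'(1)=(\xi^\pm)'(1)$. The last estimate in
\eqref{mainest} is Proposition~\ref{p:slope}. Finally, \eqref{stab} follows
from \eqref{gT} and \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hor}]
(1) For small $\ve$, a solution with $N\le C\ve$ has $N\le\eta$, so it is the
solution given by the Main Theorem. This proves uniqueness and the stated
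equivalence. The last assertion is in Proposition~\ref{p:slope}.

(2) Let $\iota\in Z$ be the pair $\iota^\pm(t)=t$. The function
$(\ve,a)\mapsto\kappa(\ve\zeta+a\iota)$ is smooth and vanishes at the origin.
By Proposition~\ref{p:slope}, its gradient there is
$(\ell(\zeta),\ell(\iota))=(\ell(\zeta),1)$. The scalar implicit function
theorem gives $a$, and \eqref{mainest} gives $N=O(\ve)$.

(3) If $M_0^+=M_0^-$, then $b^+=b^-$, and $\rho/\rho_0$ and $q/q_0$ are the
same functions of $p$ on the two sides. Hence $F^-(W)=-F^+(-W)$. If also
$\xi^-=-\xi^+$, then the isometry $(W^+,W^-)\mapsto(-W^-,-W^+)$ of $\XX$
preserves the Reduced Problem. It changes the sign of $\kappa$, so uniqueness
gives $\kappa=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bae} M.~Bae, Stability of contact discontinuity for steady Euler
system in infinite duct, \emph{Z. Angew. Math. Phys.} 64 (2013);
arXiv:1103.4583.

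\bibitem{BP} M.~Bae and H.~Park, Contact discontinuities for 2-D inviscid
compressible flows in infinitely long nozzles, \emph{SIAM J. Math. Anal.} 51
(2019); arXiv:1810.04411.

\bibitem{Bers} L.~Bers, Existence and uniqueness of a subsonic flow past a
given profile, \emph{Comm. Pure Appl. Math.} 7 (1954), 441--504.

\bibitem{CHWX} G.-Q.~Chen, F.-M.~Huang, T.-Y.~Wang and W.~Xiang, Steady Euler
flows with large vorticity and characteristic discontinuities in arbitrary
infinitely long nozzles, \emph{Adv. Math.} 346 (2019), 946--1008.

\bibitem{CDY} J.~Chen, X.~Deng and X.~You, Steady Euler flows with contact
discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{CXZ} J.~Chen, Z.~Xin and A.~Zang, Subsonic flows past a profile with a
vortex line at the trailing edge, arXiv:2008.06770; journal version in
\emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{CYZ} J.~Chen, X.~You and A.~Zang, Subsonic Euler flows past an airfoil
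with an attached vortex line in a semi-infinite nozzle, arXiv:2611.36841.

\bibitem{ChenS} S.-X.~Chen, Stability of a Mach configuration, \emph{Comm. Pure
Appl. Math.} 59 (2006), 1--35.

\bibitem{FG} R.~Finn and D.~Gilbarg, Asymptotic behavior and uniqueness of
plane subsonic flows, \emph{Comm. Pure Appl. Math.} 10 (1957), 23--63.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Mus} N.~I.~Muskhelishvili, \emph{Singular Integral Equations},
Noordhoff, 1953.

\bibitem{Prandtl} L.~Prandtl, Tragfl\"ugeltheorie. I. Mitteilung, \emph{Nachr.
Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1918), 451--477.

\bibitem{Theo} T.~Theodorsen, \emph{On the theory of wing sections with
particular reference to the lift distribution}, NACA Report 383, 1931.

\bibitem{Vekua} I.~N.~Vekua, \emph{Generalized Analytic Functions}, Pergamon,
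1962.

\bibitem{WZ} S.~Weng and Z.~Zhang, Subsonic flows with a contact discontinuity
in a two-dimensional finitely long curved nozzle, arXiv:2303.15096.

\end{thebibliography}

\end{document}
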